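\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fld}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gr}{\mathbb{G}r}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Matroid rigidity by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nesting Theorem of Develin, Martin and Reiner compares the slope,
rigidity, Laman and hyperplane-marking complexes of a represented matroid.
It contains Laman's theorem on plane frameworks as a special case.

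We give a short, self-contained proof, valid in every dimension and over
every field. The main step is to differentiate one linear relation.
This replaces both the irreducibility of the photo space and Edmonds'
matroid partition theorem; the rest is linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Laman's count and its proofs}

Place the vertices of a graph at generic points of the plane. Two systems
of linear equations govern the velocities of these points, according to
what we ask of the edges:
\begin{enumerate}
\item[(I.)] that their lengths stay fixed, to first order; or
\item[(II.)] that their directions stay fixed.
\end{enumerate}
A quarter turn converts one system into the other. By the theorem of
Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}, the equations are
independent exactly when
\begin{equation}\label{graph-count}
|A|\le 2|V(A)|-3\qquad\text{for every nonempty set $A$ of edges,}
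\end{equation}
where $V(A)$ is the set of endpoints of the edges in $A$.

Develin, Martin and Reiner \cite{DMR} extended this picture to a matroid
represented over any field, and to any dimension. Their main result is the
\emph{Nesting Theorem} \cite[Theorem~6.5]{DMR}. As with Laman's theorem, the
difficulty lies in showing that a count is \emph{sufficient} for
independence. Several ways of doing so are known.

\begin{enumerate}
\item[$\bullet$] For graphs, one can use Henneberg's inductive
constructions \cite{Laman} or partitions into trees \cite{Tay}. Closest in
outline to the present paper is the approach of Whiteley
\cite{Whiteley89,Whiteley96} and of Streinu and Theran \cite{ST}: prescribe
generic edge directions, and use decomposition theorems to show that they
can be drawn with no edge collapsed.

\item[$\bullet$] Lov\'asz and Yemini \cite{LY} deduce Laman's theorem from
Lov\'asz's theorem on generic hyperplane sections of a subspace arrangement
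\cite{Lovasz77}. Antolini, Dewar and Tanigawa \cite{ADT} use the same tool
to reprove a theorem of Bernstein \cite{Bernstein}, first obtained
tropically, which covers the equality of the planar rigidity and Laman
matroids for every complex representation.

\item[$\bullet$] The proof of the full Nesting Theorem in \cite{DMR}
stratifies a variety of ``photos'' and bounds the dimensions of its
components to decide when it is irreducible. It then combines Edmonds'
partition theorem \cite{Edmonds} with an expansion of minors of the
rigidity matrix.
\end{enumerate}

We keep the idea of prescribing generic directions, but need no
induction, decomposition theorem, truncation theorem or dimension theory
of varieties. Their work is done by Lemma~\ref{derivative}, whose proof is
one application of the product rule. That lemma is a variant of a classical
principle: in a linear space of matrices over a large field, every member
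maps the kernel of a member of maximum rank into the image of that member.
The principle goes back to Flanders \cite{Flanders}; see Lov\'asz
\cite{Lovasz89} for combinatorial uses of such spaces. The observation here
is that a single derivative shows both that the generic constraints are
independent and that they collapse nothing. The necessity of the count
(Lemma~\ref{count}) and the quarter turn are standard, and both appear in
\cite{DMR}. None of the results cited above is used in our proofs.

\section{Main definitions: four kinds of independence}

Fix a field $\fld$, an integer $d\ge2$, and a matroid $M$ on
$E=[n]=\{1,\dots,n\}$ represented by $v_1,\dots,v_n\in\fld^r$. Its rank
function is $\rk$. Over any extension of $\fld$, we write $e_1,\dots,e_d$
for the standard basis of $d$-space, $y_j$ for the $j$th coordinate of a
vector $y$, and $\langle y,z\rangle=\sum_j y_jz_j$. The following notions
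are those of \cite[\S2]{DMR}.

\begin{defn}[\textbf{Laman complex}]
For real $m>1$, the complex $\LL^m(M)$ consists of those $A\subseteq E$
all of whose nonempty subsets $B$ satisfy $|B|<m\rk(B)$.
\end{defn}

\begin{defn}[\textbf{photos, slope complex}]
Let $0<k<d$, and let $\Omega\supseteq\fld$ be an infinite field. A
\emph{photo} of $M$ is a linear map $\psi:\Omega^r\to\Omega^d$ together
with $k$-dimensional subspaces $W_1,\dots,W_n$ of $\Omega^d$ such that
$\psi(v_i)\in W_i$. It is \emph{non-annihilating} if no $\psi(v_i)$ is zero.
We call $M$ \emph{$(k,d)$-slope independent} if the tuples
$(W_1,\dots,W_n)$ occurring in non-annihilating photos form a Zariski dense
subset of the product of Grassmannians $\Gr(k,\Omega^d)^n$. The complex
$\SSS^{k,d}(M)$ consists of those $A$ for which $M|_A$ has this property.
\end{defn}

Taking $\Omega=\overline{\fld}$ gives density in the sense of varieties
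over $\fld$. If $\fld$ is infinite, one may also take $\Omega=\fld$. Our
proof applies to every choice.

\begin{defn}[\textbf{rigidity complex}]
Let $\varphi$ be a $d\times r$ matrix of indeterminates. The complex
$\R^d(M)$ consists of those $A$ for which the tensors
$v_i\otimes\varphi(v_i)$, $i\in A$, are linearly independent over
$\fld(\varphi)$.
\end{defn}

\begin{defn}[\textbf{hyperplane-marking complex}]
Let $\eta_i$ be a generic normal to $\varphi(v_i)$. Explicitly, for
$v_i\ne0$ the coordinates $\eta_{i2},\dots,\eta_{id}$ are new
indeterminates, and
\begin{equation}\label{normal}
\eta_{i1}=-\frac{1}{\varphi(v_i)_1}\sum_{j=2}^d\varphi(v_i)_j\,\eta_{ij}.
\end{equation}
The complex $\HH^d(M)$ consists of those $A$ for which the tensors
$v_i\otimes\eta_i$, $i\in A$, are linearly independent over
$\fld(\varphi,\eta)$.
\end{defn}

In this notation, the Nesting Theorem asserts that
\[
\SSS^{1,d}(M)\subseteq\R^d(M)\subseteq\LL^d(M)=\HH^d(M)=\SSS^{d-1,d}(M).
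\]
We prove it as Theorem~\ref{nesting}. On the way we recover the identity
$\SSS^{k,d}(M)=\LL^{d/(d-k)}(M)$ for all $k$ \cite[Corollary~4.4]{DMR}.

A loop lies in no face of any of these complexes, so \emph{we assume that
every $v_i$ is nonzero}. Also, whether $A$ is a face depends only on the
vectors indexed by $A$. To prove an inclusion between two of the complexes,
it therefore suffices to test the face $E$, and we may assume that $n\ge1$.

\section{Laman independence}

In this section we express the Laman count as a property of one generic
system of linear equations.

Let $L$ be an extension field of $\fld$. For $A\subseteq E$, let
$V_A\subseteq L^r$ be the span of the $v_i$ with $i\in A$, so that
$\dim(V_A\otimes L^d)=d\rk(A)$. We identify linear maps $\psi:L^r\to L^d$
with linear functionals on $L^r\otimes L^d$, by the rule
\[
v\otimes y\longmapsto\langle\psi(v),y\rangle .
\]
Thus $\psi$ vanishes on $v\otimes L^d$ if and only if $\psi(v)=0$.

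\begin{defn}[\textbf{free and realizable lists}]
A list $x=(x_1,\dots,x_n)$ of vectors in $L^d$ is \emph{free} if the
tensors $v_i\otimes x_i$ are linearly independent over $L$. A linear map
$\psi:L^r\to L^d$ \emph{realizes} $x$ if
\[
\langle\psi(v_i),x_i\rangle=0\quad\text{and}\quad\psi(v_i)\ne0
\qquad\text{for all }i\in E.
\]
If such a map exists, then $x$ is \emph{realizable}.
\end{defn}

\begin{lem}\label{count}
If some list is both free and realizable, then $E\in\LL^d(M)$.
\end{lem}

\begin{proof}
Let $\psi$ realize the free list $x$, and let $A\subseteq E$ be nonempty.
The functional $\psi$ is nonzero on $V_A\otimes L^d$, but it vanishes on
the independent vectors $v_i\otimes x_i$, $i\in A$, of that space. Hence
$|A|<d\rk(A)$.
\end{proof}

Now take $L$ to be $K=\fld(\xi)$, where $\xi=(\xi_1,\dots,\xi_n)$ is the
\emph{generic list}, whose $dn$ coordinates $\xi_{ij}$ are independent
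indeterminates. Call a tensor \emph{constant} if all its coordinates lie in
$\fld$.

\begin{lem}\label{derivative}
Suppose that $\sum_{l\in C}c_l\,v_l\otimes\xi_l$ is constant, where
$C\subseteq E$ and each $c_l\in K$ is nonzero. Then the tensors
$v_l\otimes\xi_l$, $l\in C$, span $V_C\otimes K^d$.
\end{lem}

\begin{proof}
Let $i\in C$ and $j\in[d]$. Applying the formal derivative
$\partial/\partial\xi_{ij}$ to each coordinate of the sum gives
\[
c_i\,v_i\otimes e_j+
\sum_{l\in C}\frac{\partial c_l}{\partial\xi_{ij}}\,v_l\otimes\xi_l=0 .
\]
Since $c_i\neq0$, the span in question contains $v_i\otimes e_j$. As $i$
and $j$ vary, these tensors span $V_C\otimes K^d$.
\end{proof}

We apply the lemma twice: to the constant $v_i\otimes e_1$ and to the
constant $0$.

\begin{thm}\label{generic}
The following are equivalent:
\begin{enumerate}
\item[(i)] $E\in\LL^d(M)$.
\item[(ii)] The generic list $\xi$ is realized by a map $\psi$ with
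$\psi(v_i)_1\ne0$ for all $i$.
\item[(iii)] The generic list $\xi$ is realizable.
\item[(iv)] The generic list $\xi$ is free and realizable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the $K$-span of the tensors $v_l\otimes\xi_l$, $l\in E$.

\smallskip\noindent
{\sf (i)~$\Rightarrow$~(ii):}
Suppose that some $v_i\otimes e_1$ lies in $U$. Write it as a linear
combination of the $v_l\otimes\xi_l$, with support $C\ne\varnothing$.
Lemma~\ref{derivative} gives $|C|\ge d\rk(C)$, contrary to (i). So for each
$i$, some functional $\psi$ vanishes on $U$ but not on $v_i\otimes e_1$.
That is, each of the $n$ equations $\psi(v_i)_1=0$ defines a proper
subspace of the annihilator of $U$. Since $K$ is infinite, some $\psi$ in
the annihilator avoids all of them.

\smallskip\noindent
{\sf (ii)~$\Rightarrow$~(iii):} This is immediate.

\smallskip\noindent
{\sf (iii)~$\Rightarrow$~(iv):}
Let $\psi$ realize $\xi$, so that $\psi$ vanishes on $U$. If $i$ were in
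the support of a linear dependence among the $v_l\otimes\xi_l$, then
Lemma~\ref{derivative} would give $v_i\otimes K^d\subseteq U$, forcing
$\psi(v_i)=0$. Hence $\xi$ is free.

\smallskip\noindent
{\sf (iv)~$\Rightarrow$~(i):} This is Lemma~\ref{count}.
\end{proof}

\section{Slope independence}

A $k$-plane is cut out by $d-k$ normal vectors, so slope independence is
Theorem~\ref{generic} applied to $d-k$ copies of each $v_i$. We need only
translate between density and the generic list.

\begin{prop}\label{slope}
For all $0<k<d$, we have $\SSS^{k,d}(M)=\LL^{d/(d-k)}(M)$.
\end{prop}

\begin{proof}
Put $c=d-k$, and let $cM$ be the matroid on $E\times[c]$ in which $(i,s)$
is represented by $v_i$. A subset of $E\times[c]$ that projects onto
$A\subseteq E$ has rank $\rk(A)$, and the largest such subset has $c|A|$
elements. So $E\in\LL^{d/c}(M)$ if and only if $E\times[c]\in\LL^d(cM)$.
By Theorem~\ref{generic}, this holds if and only if the generic list $\xi$
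for $cM$ is realizable.

Let $T$ be the Zariski open set of lists $x=(x_i^{(s)})$ for $cM$ over
$\Omega$ in which $x_i^{(1)},\dots,x_i^{(c)}$ are linearly independent for
each $i$. Setting $W_i=\{x_i^{(1)},\dots,x_i^{(c)}\}^\perp$ defines a map
$T\to\Gr(k,\Omega^d)^n$. Over each standard affine chart, this map is the
projection from a product with $GL_c(\Omega)^n$. It is thus continuous,
open and surjective, and a set is dense if and only if its preimage is.
Hence $E\in\SSS^{k,d}(M)$ if and only if the realizable lists are dense in
$T$.

Over an infinite field, no vector space is a finite union of proper
subspaces. So a list $x$ is realizable if and only if, for each $i$,
adjoining the equations $\psi(v_i)=0$ raises the rank of the linear system
\[
\langle\psi(v_l),x_l^{(s)}\rangle=0\qquad(l\in E,\ s\in[c])
\]
in the unknown $\psi$. This criterion involves the ranks of $n+1$ matrices
whose entries are polynomials in $x$ over $\fld$. Choose in each a largest
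minor that is not identically zero. On the dense open subset of $T$ where
these minors are nonzero, all the ranks are the same as at $x=\xi$. The
realizable lists therefore contain this open set if $\xi$ is realizable,
and miss it otherwise. So they are dense exactly when $\xi$ is realizable.
\end{proof}

\section{Rigidity and the Nesting Theorem}

It remains to bring in $\R^d(M)$ and $\HH^d(M)$. By definition,
$E\in\R^d(M)$ means that the list $(\varphi(v_i))_{i\in E}$ is free, and
$E\in\HH^d(M)$ means that $\eta$ is free. We use the usual specialization
principle: a list of vectors of rational functions over $\fld$ is free if
it becomes free under some substitution at which the denominators do not
vanish. Indeed, a minor with a nonzero value is a nonzero function.

\begin{thm}[The Nesting Theorem]\label{nesting}
For every matroid $M$ represented over any field, and every integer
$d\ge2$,
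\[
\SSS^{1,d}(M)\subseteq\LL^2(M)\subseteq\R^d(M)\subseteq\LL^d(M)
=\HH^d(M)=\SSS^{d-1,d}(M).
\]
\end{thm}

\begin{proof}
Proposition~\ref{slope} gives the last equality. Since $d/(d-1)\le2$, it
also gives the first inclusion. For the rest, define
\[
\rho(y)=(-y_2,y_1,0,\dots,0),
\]
so that $\langle\rho(y),y\rangle=0$ in every characteristic.

\smallskip\noindent
{\sf $\R^d(M)\subseteq\LL^d(M)$ and $\HH^d(M)\subseteq\LL^d(M)$:}
Since $v_i\ne0$, we have $\varphi(v_i)_1\ne0$. So $\rho\circ\varphi$
realizes the list $(\varphi(v_i))_{i\in E}$, and $\varphi$ realizes
$\eta$. If either list is free, then $E\in\LL^d(M)$ by Lemma~\ref{count}.

\smallskip\noindent
{\sf $\LL^d(M)\subseteq\HH^d(M)$:}
Let $E\in\LL^d(M)$. By Theorem~\ref{generic}, the list $\xi$ is free and is
realized by a map $\psi$ with every $\psi(v_i)_1\ne0$. Substitute $\psi$ for
$\varphi$, and $\xi_{ij}$ for $\eta_{ij}$ when $j\ge2$. The denominator in
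\eqref{normal} stays nonzero, and $\eta_{i1}$ becomes $\xi_{i1}$ because
$\langle\psi(v_i),\xi_i\rangle=0$. Thus $\eta$ specializes to $\xi$, and so
is free.

\smallskip\noindent
{\sf $\LL^2(M)\subseteq\R^d(M)$:}
Let $E\in\LL^2(M)$. By Theorem~\ref{generic} in dimension $2$, the generic
list $\xi$ in $K^2$ is free and is realized by some $\psi:K^r\to K^2$.
Regard $K^2$ as the span of $e_1,e_2$ in $K^d$. The normals to $\psi(v_i)$
in this plane form a line, which contains the nonzero vectors $\xi_i$ and
$\rho(\psi(v_i))$. These two vectors are therefore proportional, and the
list $(\rho(\psi(v_i)))_{i\in E}$ is free. It is the specialization of
$(\varphi(v_i))_{i\in E}$ at $\varphi=\rho\circ\psi$, so $E\in\R^d(M)$.
\end{proof}

The \emph{parallel matroid} of \cite{DMR} is $\PP^d(M)=\HH^d((d-1)M)$.
Setting $d=2$ closes up the chain.

\begin{cor}\label{plane}
$\SSS^{1,2}(M)=\R^2(M)=\LL^2(M)=\HH^2(M)=\PP^2(M)$.
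\end{cor}

\begin{rmk}
For a graph, represent each edge by the difference of the standard basis
vectors indexed by its endpoints. The columns of $\varphi$ are then generic
positions of the vertices, and $\R^2(M)$ is the classical rigidity matroid.
A connected edge set $A$ has $\rk(A)=|V(A)|-1$, so for such sets the
inequality $|A|<2\rk(A)$ is \eqref{graph-count}. Either inequality passes
from connected sets to all nonempty sets by summing over components. Thus
Corollary~\ref{plane} contains Laman's theorem, and this deduction does not
need Proposition~\ref{slope}.
\end{rmk}

\section{Examples: two uniform matroids}

The extra term $\LL^2(M)$ in Theorem~\ref{nesting} could also be inserted
using the results of \cite{DMR}, since $\R^2(M)\subseteq\R^d(M)$. Two small
examples show how it sits in the chain.

\begin{ex}[$U_{1,2}$]
Let $v_1=v_2=1\in\fld^1$. The tensors $v_i\otimes\varphi(v_i)$ coincide, so
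$E\notin\R^d(M)$ for every $d$, whereas $E\in\LL^m(M)$ for every $m>2$.
Hence $\LL^2(M)$ cannot in general be replaced by $\LL^m(M)$ with $m>2$.
For $d=2$, the generic list is free but not realizable. The obstruction is
the constant combination
\[
\frac{\xi_{22}\,\xi_1-\xi_{12}\,\xi_2}{\xi_{11}\xi_{22}-\xi_{12}\xi_{21}}
=e_1,
\]
whose support is precisely the set violating the Laman count.
\end{ex}

\begin{ex}[$U_{2,3}$]
Take the vectors $(1,0)$, $(0,1)$ and $(1,1)$. Then $E\in\LL^m(M)$ exactly
when $m>3/2$. So $E$ lies in $\LL^2(M)$, but not in $\SSS^{1,d}(M)$ for
$d\ge3$, and the first inclusion of Theorem~\ref{nesting} can be strict.
\end{ex}

\end{document}
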